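\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\textnormal{sing}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\del}{\partial}
\newcommand{\II}{\mathrm{II}}

\title[A short proof of uniqueness of regular tangent cones]{A short proof of uniqueness of regular tangent cones for immersed stable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelen and Minter showed that if an immersed stable minimal hypersurface with $\CH^{n-2}$-null singular set has a tangent cone with smooth link, of any multiplicity, at a point or at infinity, then the cone is unique and is approached at a logarithmic rate. We give a short proof, based on one explicit monotone quantity for the spherical slices of the hypersurface.
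\end{abstract}

\maketitle

\section{Introduction}

Let $M^n\subset\R^{n+1}$ be a minimal hypersurface, possibly singular at $0$. By the monotonicity formula, the dilations $r^{-1}M$ subconverge as $r\to0$ to stationary cones, the \emph{tangent cones} of $M$ at $0$. If instead $M$ is defined outside a ball and has Euclidean area growth, letting $r\to\infty$ produces \emph{tangent cones at infinity}. In both situations compactness leaves open whether different sequences of radii can give different cones.

Call a cone $\BC$ \emph{regular} if its link $\Sigma=\BC\cap S^n$ is a smooth closed embedded hypersurface of $S^n$. Uniqueness of regular tangent cones of multiplicity one is due to Allard--Almgren \cite{AA81} under an integrability hypothesis, and to Simon \cite{Sim83a} in general. For higher multiplicity one needs a sheeting theorem. For stable hypersurfaces this was proved by Schoen--Simon \cite{SS81} in the embedded case and by Bellettini \cite{Bel25} in the immersed case (see \cite{MX26} for the subsequent regularity theory). Using Bellettini's theorem, Edelen--Minter \cite[Theorem 1.1]{EM24} obtained the following result. Our purpose is to give a simpler proof of it.

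\begin{theorem}[Edelen--Minter]\label{thm:main}
Let $n\geq2$, and let $M$ be an immersed stable minimal hypersurface in $B_1$ (resp.\ $\R^{n+1}\setminus\overline B_1$) with $\CH^{n-2}(\sing(M))=0$. Assume that $r_i^{-1}M\weakly q|\BC|$ as varifolds for some $r_i\to0$ (resp.\ $r_i\to\infty$), some regular cone $\BC$ and some integer $q\geq1$. Then $r^{-1}M\weakly q|\BC|$ as $r\to0$ (resp.\ $r\to\infty$).

Furthermore, there is $r_0>0$ such that in $B_{r_0}\setminus\{0\}$ (resp.\ $\R^{n+1}\setminus\overline B_{r_0}$), $M$ is the graph over $\BC$ of a smooth $q$-valued function $u$, whose local branches $u_1,\dots,u_q$ obey
\begin{equation}\label{E:rate}
|x|^{k-1}|\nabla^ku_j(x)|\leq C_k\big|\log(|x|/r_0)\big|^{-\gamma}\qquad\text{for all }k\geq0.
\end{equation}
Here $\gamma=\gamma(\BC,q)>0$ and $C_k=C_k(\BC,q)$.
\end{theorem}

\begin{remark*}
The statement in \cite{EM24}, with a graph in $B_{1/2}$ (resp.\ outside $\overline B_2$) and the rate $C|\log r|^{-\gamma}$, is this one for $r_0^{-1}M$. A normalization of scale has to be understood there, as one sees from $\{x_{n+1}=0\}\cup\{x_{n+1}=1/R\}$ at the origin and $\{x_{n+1}=R\}$ at infinity, with $R$ large. For $M$ itself, \eqref{E:rate} gives the rate $2^\gamma C_k|\log r|^{-\gamma}$ once $|\log r|\geq2|\log r_0|$.
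\end{remark*}

\textbf{Overview of the Proof.} We quote the same two substantial results as \cite{EM24}: Bellettini's sheeting theorem, and the \L ojasiewicz--Simon inequality on a closed manifold. We use no result of \cite{EM24}, and none of the convergence or growth theorems of \cite{Sim83a}.

View the slices $\Sigma_t=e^{-t}M\cap S^n$ as a closed immersed hypersurface moving in $S^n$. Let $H$ be its mean curvature, and let $\phi$ be the angle between $M$ and the radial direction. The normal velocity of $\Sigma_t$ is $\tan\phi$, and minimality of $M$ is exactly the equation $\dot\phi=H-n\tan\phi$. For a large constant $K$ we consider
\[
G(t)=K\left(\int_{\Sigma_t}\cos\phi-q|\Sigma|\right)+\int_{\Sigma_t}H\sin\phi .
\]
The first term is the one in the monotonicity formula, and its derivative controls the velocity. The second is added so that $G'$ controls $H$ as well. One integration by parts and the \L ojasiewicz--Simon inequality give
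\[
G'\geq\frac12\int_{\Sigma_t}(H^2+\tan^2\phi)\geq c|G|^{2-\alpha}
\]
for as long as $M$ is close to $\BC$. Integrating this bounds the distance travelled by the slices, just as for a gradient flow.

The outcome is the following estimate, which compares two scales however far apart they are. Here $[u]_k(t)$ is the scale-invariant $C^k$ norm of $u$ at radius $e^t$, and ``$\eps$-graphical over $I$'' means that $M$ is a $q$-valued graph with $[u]_3\leq\eps$ where $\log|x|\in I$; see Section \ref{sec:prelim}.

\begin{theorem}[Interior estimate]\label{thm:interior}
Given a regular minimal cone $\BC$ and an integer $q\geq1$, there are positive constants $\eps,\gamma,C_0,C_1,\dots$ with the following property. Let $M$ be an immersed minimal hypersurface which is $\eps$-graphical over an open interval $I$. If $L\geq2$ and $I$ contains both $(s-L,s+L)$ and $(t-L,t+L)$, then
\begin{equation}\label{E:interior}
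[u]_k(t)\leq C_k\left([u]_0(s)^{\frac{2}{n+1}}+L^{-\gamma}\right)\qquad\text{for all }k\geq0 .
\end{equation}
\end{theorem}

Taking $s=\log r_i$ yields both the uniqueness and the rate in Theorem \ref{thm:main}, at $0$ and at $\infty$ alike.

Several ideas here come from earlier work. Correcting an energy by the inner product of velocity and gradient is the device of Haraux--Jendoubi \cite{HJ98} for damped second-order systems, and Jendoubi \cite{Jen98} simplified Simon's convergence theorems for semilinear equations in the same spirit. Our $G$ is a geometric form of their functional. A differential inequality of the above type, for an energy of either sign, was obtained for almost-minimizers by Edelen--Spolaor--Velichkov \cite{ESV23} from an epiperimetric inequality. The idea of applying Simon's inequality on the finitely many $q$-fold covers of $\Sigma$ is that of \cite{EM24}.

What we add is the exact computation of $G'$ and its use through Theorem \ref{thm:interior}. This replaces the decay argument of \cite[Section 3]{EM24}, modelled on \cite{Sim96}, which involves a quasilinear equation with remainder terms, estimates for the differentiated equation, a selection of good slices, and a discrete recursion summed over scales. Also, because we slice the domain of the immersion, the cover does not change with the radius, and we need no information on the set where sheets touch. The other theorems of \cite{EM24} (on immersed links, examples, and non-Euclidean metrics) are not considered here.

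\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:estimates} contains the computation for $G$. Theorems \ref{thm:interior} and \ref{thm:main} are deduced in Section \ref{sec:proofs}.

\section{Preliminaries and Notation}\label{sec:prelim}

Balls $B_r\subset\R^{n+1}$ are centered at $0$. We use the variable $t=\log|x|$, and write
\[
A_I:=\{x:\log|x|\in I\},\qquad M_t:=e^{-t}M .
\]
We fix $q$ and a regular minimal cone $\BC$, with vertex removed and link $\Sigma$. Positive constants $c,C$ depend only on $\BC$ and $q$, and may change between occurrences.

An \emph{immersed minimal hypersurface} $M$ in an open set $U$ is a smooth proper immersion $\iota$ of an $n$-manifold into $U\setminus\sing(M)$, where $\sing(M)$ is relatively closed, such that the associated varifold is stationary in $U$. Removable singularities are filled in, and integrals over $M$ count multiplicity. As in \cite{Bel25}, \emph{stable} means that $\iota$ is two-sided and has non-negative second variation for all compactly supported variations of the immersion.

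We first recall the standard consequence of monotonicity that we need.

\begin{lemma}\label{lemma:cones}
Under the hypotheses of Theorem \ref{thm:main}, every sequence $s_i\to-\infty$ (resp.\ $s_i\to+\infty$) has a subsequence along which $M_{s_i}$ converges in $\R^{n+1}\setminus\{0\}$ to a dilation-invariant varifold.
\end{lemma}

\begin{proof}
At $0$ this is the existence of tangent cones \cite[\S42]{Sim83b}. At infinity, take a smooth $\chi\geq0$ which vanishes near $\overline B_1$ and equals $1$ outside $B_2$. The proof of the monotonicity formula, with the radial test fields multiplied by $\chi$, shows that
\[
F(r):=r^{-n}\left(\int_{M\cap B_r}\chi+\frac1n\int_Mx\cdot\nabla^M\chi\right)\quad\text{obeys}\quad F(R)-F(r)=\int_{M\cap(B_R\setminus B_r)}\frac{|x^\perp|^2}{|x|^{n+2}}
\]
for $2<r<R$. The mass of $r^{-1}M$ in $B_2\setminus B_1$ equals $2^nF(2r)-F(r)\geq(2^n-1)F(r)$. It is bounded along $r_i$, so the monotone function $F$ is bounded. Hence the $M_{s_i}$ have locally bounded mass, and subconverge to a stationary integral varifold on which $x^\perp=0$. Such a varifold is dilation-invariant \cite[\S19]{Sim83b}.
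\end{proof}

\subsection{Multi-Valued Graphs}
Let $\nu_\BC$ be a unit normal of $\BC$. As in \cite{EM24}, graphs over $\BC$ are taken with respect to the map
\[
\Phi(x,z):=|x|\,\frac{x+z\nu_\BC(x)}{|x+z\nu_\BC(x)|},\qquad x\in\BC,\quad|z|<2z_0|x| .
\]
For small $z_0=z_0(\BC)$ this is a diffeomorphism onto a conical neighbourhood $\mathcal U$ of $\BC$. Denote its inverse by $(\Pi,\zeta)$, and note that $|\Pi(y)|=|y|$.

Let $I$ be an open interval. We say that $M$ is a \emph{$q$-valued graph over $I$} if $M$ has no singular point in $A_I$, $M\cap A_I\subset\mathcal U$, and
\[
\Pi\circ\iota:\iota^{-1}(A_I)\to\BC\cap A_I
\]
is a smooth, possibly disconnected, covering of degree $q$. Over any simply connected open subset of $\BC\cap A_I$, composing $\zeta\circ\iota$ with the $q$ sections of the covering gives smooth functions $u_1,\dots,u_q$. These are the branches of a smooth $q$-valued function $u=\sum_j\llbracket u_j\rrbracket$ whose graph, with multiplicity, is $M\cap A_I$. Put
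\[
[u]_k(t):=\max_{1\leq j\leq q}\ \max_{x\in\BC,\ |x|=e^t}\ \sum_{l=0}^k|x|^{l-1}|\nabla^lu_j(x)| .
\]
We call $M$ \emph{$\eps$-graphical over $I$} if in addition $[u]_3\leq\eps$ on $I$. This condition is local in $t$, and $u$ is determined by $M$.

Each $u_j$ solves the minimal surface equation over $\BC$, and so does $0$. Thus if $M$ is $\eps$-graphical over $(t-1,t+1)$ with $\eps\leq\eps(\BC)$, interior Schauder estimates give
\begin{equation}\label{E:schauder}
[u]_k(t)\leq C_k\sup_{|\tau-t|<1}[u]_0(\tau).
\end{equation}

Stability and the size of $\sing(M)$ enter only through the next theorem. It is \cite[Theorem 6]{Bel25}, together with the remark after it on $\CH^{n-2}$-null singular sets. Write $Q_R=B^n_R\times(-R,R)$.

\begin{theorem}[Bellettini]\label{thm:sheeting}
There is $\kappa(n)>0$ for which the following holds. Let $M$ be an immersed stable minimal hypersurface in $Q_{2R}$, with unit normal $\nu_M$ and $\CH^{n-2}(\sing(M))=0$. If
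\[
\sup_{M}|x_{n+1}|<\frac R2\qquad\text{and}\qquad R^{-n}\int_{M\cap Q_R}\big(1-(\nu_M\cdot e_{n+1})^2\big)\leq\kappa(n),
\]
then in $Q_{R/2}$ there are no singular points, and the immersion consists of finitely many smooth minimal graphs over $B^n_{R/2}$, with gradient at most $1$. The graphs may cross or coincide.
\end{theorem}

\begin{lemma}\label{lemma:graph}
Let $M^i$ be immersed stable minimal hypersurfaces in $A_{(-2,2)}$ with $\CH^{n-2}(\sing(M^i))=0$ and $M^i\weakly q|\BC|$ there. For each $\eps>0$, $M^i$ is $\eps$-graphical over $(-1,1)$ for all large $i$.
\end{lemma}

\begin{proof}
By monotonicity, the supports converge to $\BC$ locally in Hausdorff distance. Fix $x\in\BC\cap A_{[-1,1]}$. In a small cylinder over $T_x\BC$ centered at $x$, the varifold $q|\BC|$ satisfies the two inequalities of Theorem \ref{thm:sheeting} with room to spare. So $M^i$ satisfies them for large $i$. The resulting graphs converge to $\BC$ uniformly, hence smoothly in the interior, and convergence of mass shows that there are exactly $q$ of them. In particular $\Pi$ is a diffeomorphism on each of them near $x$, so $\Pi\circ\iota$ is a trivial $q$-fold covering over a fixed neighbourhood of $x$, with branches tending to $0$ smoothly. Finitely many such neighbourhoods cover $\BC\cap A_{[-1,1]}$.
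\end{proof}

\subsection{The \L ojasiewicz--Simon Inequality}
The second quoted result is \cite[Theorem 3]{Sim83a}.

\begin{theorem}[Simon]\label{thm:ls}
Let $N$ be a closed Riemannian manifold and $\CE(w)=\int_NE(x,w,\nabla w)$. Suppose that $E(x,z,p)$ is smooth, is analytic in $(z,p)$ near $(0,0)$ uniformly in $x$, and has $D_p^2E(x,0,0)>0$. If $0$ is a critical point of $\CE$, there are $\alpha\in(0,1)$ and $\sigma>0$ such that
\[
|\CE(w)-\CE(0)|^{2-\alpha}\leq\|\operatorname{grad}\CE(w)\|_{L^2(N)}^2\qquad\text{whenever }|w|_{C^3}\leq\sigma,
\]
where $\operatorname{grad}\CE$ is the $L^2(N)$-gradient.
\end{theorem}

Let $\pi:N\to\Sigma$ be a covering of degree $q$, with the pulled-back metric. A small function $w$ on $N$ defines an immersion $\Phi(\pi,w):N\to S^n$, which we call the graph $\Gamma$ of $w$. Its area $\CE(w)=|\Gamma|$ has the integrand
\[
E(x,z,p)=\det\left(\frac{(\mathrm{Id}+zS_x)^2}{1+z^2}+\frac{p\otimes p}{(1+z^2)^2}\right)^{1/2},
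\]
where $S_x$ is the shape operator $d\nu_\BC$ of $\Sigma$ at $\pi(x)$. As $\Sigma$ is minimal in $S^n$, Theorem \ref{thm:ls} applies. The first variation formula gives $|\operatorname{grad}\CE(w)|\leq C|H|$, where $H$ is the mean curvature of $\Gamma$ in $S^n$. Therefore
\begin{equation}\label{E:ls}
\big||\Gamma|-q|\Sigma|\big|^{2-\alpha}\leq C\int_\Gamma H^2\qquad\text{whenever }|w|_{C^3}\leq\sigma .
\end{equation}
(If $N$ is disconnected, take the least $\alpha$ and $\sigma$ and sum over components.) A finitely generated group has finitely many homomorphisms to the symmetric group on $q$ letters, so $\Sigma$ has finitely many $q$-fold covers up to isomorphism. We may thus take $\alpha\in(0,1)$, $\sigma$ and $C$ in \eqref{E:ls} to depend only on $\BC$ and $q$.

\section{Estimates}\label{sec:estimates}

Throughout this section $M$ is minimal and $\eps$-graphical over $I$. Since $\Pi$ preserves the radius, $f=\log|\iota|$ is a proper submersion $\iota^{-1}(A_I)\to I$. The flow of $\nabla f/|\nabla f|^2$ identifies $\iota^{-1}(A_I)$ with $N\times I$, for a closed manifold $N$, in such a way that $f=t$ and $\del_t$ is orthogonal to each $N\times\{t\}$. Write
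\[
\iota=e^tX,\qquad X:N\times I\to S^n,
\]
and use a dot for $\del_t$. The \emph{slice} $\Sigma_t$ is the immersion $X(\cdot,t)$. It is the graph of $w=\zeta\circ X(\cdot,t)$ over the $q$-fold cover $\Pi\circ X(\cdot,t):N\to\Sigma$, and $|w|_{C^3}\leq C\eps$. Let $\nu$, $\II$, $H=\operatorname{div}_{\Sigma_t}\nu$ and $d\mu$ be its unit normal in $S^n$, second fundamental form, mean curvature and area element.

The vector $\dot X$ is orthogonal to $X$. It is also orthogonal to $\Sigma_t$, because $\del_t\iota=e^t(X+\dot X)$ is. Hence
\[
\dot X=v\nu,\qquad v=\tan\phi,
\]
for a smooth function $\phi$ with $|\phi|<\pi/2$. The unit vectors
\[
T=\cos\phi\,X+\sin\phi\,\nu,\qquad\nu_M=\cos\phi\,\nu-\sin\phi\,X
\]
are respectively tangent and normal to $M$. In particular $|\sin\phi|=|x^\perp|/|x|\leq C\eps$.

We now fix $\eps=\eps(\BC,q)\leq z_0$ so small that \eqref{E:schauder} holds, \eqref{E:ls} applies to every slice, $|w|_{C^3}\leq1$, and $\cos\phi\geq1/2$. We also fix $K=K(\BC)$ with
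\begin{equation}\label{E:K}
|\II|^2+n^2\leq K\qquad\text{on every slice}.
\end{equation}

\begin{lemma}\label{lemma:identities}
We have $\dot\phi=H-nv$. Consequently, with $\nabla$ the gradient on $\Sigma_t$,
\begin{align}
\frac d{dt}\int_{\Sigma_t}\cos\phi&=n\int_{\Sigma_t}v\sin\phi,\label{E:first}\\
\frac d{dt}\int_{\Sigma_t}H\sin\phi&=\int_{\Sigma_t}\left(\frac{H^2+|\nabla\phi|^2}{\cos\phi}-nH\sin\phi-(|\II|^2+n-1)\,v\sin\phi\right).\label{E:second}
\end{align}
\end{lemma}

\begin{proof}
We compute $e^t\operatorname{div}_M\nu_M$, which vanishes by minimality. The directions tangent to the slice contribute $H\cos\phi-(n-1)\sin\phi$. The remaining direction is $T=e^{-t}\cos\phi\,\del_t\iota$, and it contributes $\cos\phi\,(\dot\nu_M\cdot T)$. Since $\dot\nu\cdot\nu=0$ and $\dot\nu\cdot X=-v$,
\[
\dot\nu_M\cdot T=\big(-\dot\phi\,T+\cos\phi\,\dot\nu-v\sin\phi\,\nu\big)\cdot T=-\dot\phi-v .
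\]
Adding the two contributions and dividing by $\cos\phi$ gives $\dot\phi=H-nv$.

Any hypersurface moving in $S^n$ with normal velocity $v$ obeys the standard variation formulas
\[
\del_t\,d\mu=Hv\,d\mu,\qquad\dot H=-\Delta v-(|\II|^2+n-1)v .
\]
Using $v\cos\phi=\sin\phi$ we get
\begin{align*}
\del_t(\cos\phi\,d\mu)&=\big(-(H-nv)\sin\phi+H\sin\phi\big)\,d\mu=nv\sin\phi\,d\mu,\\
\del_t(H\sin\phi\,d\mu)&=\big(\dot H\sin\phi+H^2(\cos\phi+v\sin\phi)-nH\sin\phi\big)\,d\mu .
\end{align*}
The first line gives \eqref{E:first}. The second gives \eqref{E:second}, because $\cos\phi+v\sin\phi=1/\cos\phi$ and
\[
-\int_{\Sigma_t}\sin\phi\,\Delta v=\int_{\Sigma_t}\nabla\sin\phi\cdot\nabla\tan\phi=\int_{\Sigma_t}\frac{|\nabla\phi|^2}{\cos\phi}.\qedhere
\]
\end{proof}

The only derivative of $\phi$ in \eqref{E:second} has a favourable sign and can be discarded. For this reason the next proof needs no elliptic estimate for the velocity.

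\begin{theorem}\label{thm:length}
Let $\beta=\frac{\alpha}{2(1-\alpha)}$, with $\alpha$ as in \eqref{E:ls}. If $a\leq b$, $L>0$ and $(a-L,b+L)\subset I$, then
\[
\int_a^b\|v\|_{L^2(\Sigma_t)}\,dt\leq CL^{-\beta}.
\]
\end{theorem}

\begin{proof}
Define
\[
G(t):=K\left(\int_{\Sigma_t}\cos\phi-q|\Sigma|\right)+\int_{\Sigma_t}H\sin\phi,\qquad D(t):=\int_{\Sigma_t}(H^2+v^2).
\]
We claim that
\begin{equation}\label{E:ode}
G'\geq\tfrac12D\geq c|G|^{2-\alpha}\qquad\text{on }I.
\end{equation}
Since $\sin^2\phi\leq v\sin\phi$, we have $nH\sin\phi\leq\frac12H^2+\frac{n^2}2v\sin\phi$. Lemma \ref{lemma:identities} then gives
\[
G'\geq\int_{\Sigma_t}\left(\tfrac12H^2+\big(nK-|\II|^2-(n-1)-\tfrac{n^2}2\big)\,v\sin\phi\right).
\]
By \eqref{E:K} the coefficient of $v\sin\phi$ is at least $(n-1)K\geq1$. As $v\sin\phi=v^2\cos\phi\geq v^2/2$, the first inequality in \eqref{E:ode} follows. Next, $0\leq1-\cos\phi\leq v^2$ and $|H\sin\phi|\leq H^2+v^2$, so
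\[
|G|\leq K\big||\Sigma_t|-q|\Sigma|\big|+CD\leq CD^{\frac1{2-\alpha}},
\]
by \eqref{E:ls} and because $D\leq C$. This proves \eqref{E:ode}.

The rest is calculus. If $G(b)>0$, then on $[b,b+L)$ the function $G^{\alpha-1}$ is positive and has derivative at most $-(1-\alpha)c$. Hence $G(b)^{\alpha-1}\geq(1-\alpha)cL$. If $G(a)<0$, the same argument applies to $-G$, going backwards from $a$. In all cases,
\[
-m\leq G(a)\leq G(b)\leq m,\qquad\text{where }m:=\big((1-\alpha)cL\big)^{-\frac1{1-\alpha}}.
\]
Where $G\neq0$, \eqref{E:ode} gives $\sqrt D=D/\sqrt D\leq C|G|^{\frac\alpha2-1}G'$. The zero set of the non-decreasing function $G$ is empty, a point or an interval, and $D\leq2G'=0$ in its interior. Therefore
\[
\int_a^b\|v\|_{L^2(\Sigma_t)}\,dt\leq\int_a^b\sqrt D\,dt\leq C\int_{-m}^m|g|^{\frac\alpha2-1}\,dg\leq Cm^{\alpha/2}\leq CL^{-\beta}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:interior} \& \ref{thm:main}}\label{sec:proofs}

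\begin{proof}[Proof of Theorem \ref{thm:interior}]
Take $\eps$ as in Section \ref{sec:estimates}, and let $h(t):=\int_{\Sigma_t}\zeta^2$. Then
\begin{equation}\label{E:height}
c\,[u]_0(t)^{n+1}\leq h(t)\leq C\,[u]_0(t)^2 .
\end{equation}
Indeed, $\lambda:=[u]_0(t)$ is the maximum of $|w|$, which gives the upper bound. As $w$ is $1$-Lipschitz on the cover, $|w|\geq\lambda/2$ on a ball of radius $\lambda/2$. The graph over this ball has area at least $c\lambda^{n-1}$, which gives the lower bound.

Since $\zeta$, $\del_\nu\zeta$, $H$ and $|\Sigma_t|$ are bounded,
\[
|h'(t)|=\left|\int_{\Sigma_t}\big(2\zeta\,\del_\nu\zeta+\zeta^2H\big)v\right|\leq C\|v\|_{L^2(\Sigma_t)} .
\]
Now let $s,t,L$ be as in the statement, and let $|\tau-t|<1$. Since $L-1\geq L/2$, Theorem \ref{thm:length} applies to the interval between $s$ and $\tau$ with $L/2$ in place of $L$. Hence $h(\tau)\leq h(s)+CL^{-\beta}$, and by \eqref{E:height},
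\[
[u]_0(\tau)^{n+1}\leq C\big([u]_0(s)^2+L^{-\beta}\big).
\]
Together with \eqref{E:schauder}, this is \eqref{E:interior} with $\gamma=\beta/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega=-\infty$ (resp.\ $\omega=+\infty$), so that $t_i:=\log r_i\to\omega$. The cone $\BC$ is minimal, since $q|\BC|$ is a limit of stationary varifolds. Let $\eps,\gamma$ be as in Theorem \ref{thm:interior}. Choose a metric $d$ for varifold convergence in $A_{(-2,2)}$, and for $t$ near $\omega$ set
\[
\delta(t):=d\big(M_t,\,q|\BC|\big).
\]
This function is continuous, and $\delta(t_i)\to0$. By Lemma \ref{lemma:graph} we have $[u]_0(t_i)\to0$, and for all sufficiently small $\eta>0$,
\begin{equation}\label{E:close}
\delta(t)<2\eta\quad\Longrightarrow\quad M\text{ is $\eps$-graphical over }(t-1,t+1).
\end{equation}

\emph{Uniqueness.} Suppose that $\delta(t)\not\to0$ as $t\to\omega$, and fix $\eta<\limsup_{t\to\omega}\delta(t)$ as in \eqref{E:close}. For large $i$, move from $t_i$ towards $\omega$ and let $s_i$ be the first time at which $\delta=\eta$. By Lemma \ref{lemma:cones} we may assume that $M_{s_i}$ converges to a dilation-invariant varifold. The limit of $M_{t_i}$ is dilation-invariant too, so
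\[
\delta(s_i+\tau)\to\eta\quad\text{and}\quad\delta(t_i+\tau)\to0,\qquad\text{uniformly for bounded }\tau .
\]
Fix $L\geq2$. For large $i$ it follows that $\delta<2\eta$ on the $(L+2)$-neighbourhood of the interval between $t_i$ and $s_i$. By \eqref{E:close}, $M$ is $\eps$-graphical over this neighbourhood, and Theorem \ref{thm:interior} with $s=t_i$ gives
\[
\limsup_{i\to\infty}\ \sup_{|t-s_i|<2}[u]_1(t)\leq C_1L^{-\gamma}.
\]
As $L$ is arbitrary, $M_{s_i}$ is a $q$-valued graph over $(-2,2)$ whose $C^1$ norm tends to $0$. Thus $\delta(s_i)\to0$, contradicting $\delta(s_i)=\eta$. So $\delta(t)\to0$. Every limit in Lemma \ref{lemma:cones} therefore equals $q|\BC|$, that is, $M_t\weakly q|\BC|$ as $t\to\omega$.

\emph{Graph and rate.} By \eqref{E:close}, $M$ is now $\eps$-graphical over a half-line $I$ with endpoints $\omega$ and some $t_*\in\R$. Given $t\in I$ with $|t-t_*|\geq2$, apply Theorem \ref{thm:interior} with $L=|t-t_*|$ and $s=t_i$, and let $i\to\infty$. We obtain
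\[
[u]_k(t)\leq C_k|t-t_*|^{-\gamma}.
\]
Let $\log r_0$ be the point of $I$ at distance $2$ from $t_*$. For $t$ between $\log r_0$ and $\omega$ we have $|t-t_*|=2+|t-\log r_0|$, and \eqref{E:rate} follows.
\end{proof}

\end{document}
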